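# Finite index symmetries and the commutant of Diff(S¹) in representations of loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple compact Lie group of rank at least 6. We show that in every irreducible positive energy representation of $LG$, at every level, the commutant of $\mathrm{Diff}^+(S^1)$ is generated by intertwiners coming from inclusions of conformal nets of finite Jones index. Thus the multiplicity spaces of the Virasoro algebra are irreducible and mutually inequivalent under these symmetries. We also show that the Virasoro net is the fixed point net of a single completely positive map of finite index.

## §0. Introduction

Let $G$ be a simply connected compact Lie group and let $\pi$ be an irreducible positive energy representation of the loop group $LG$. The group $\mathrm{Diff}^+(S^1)$ acts projectively on $H_\pi$ (see [PS]), and
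$$H_\pi=\bigoplus_h L(c,h)\otimes P_h. \tag{0.1}$$
Here $L(c,h)$ is irreducible and $P_h$ is the finite dimensional space of primary vectors of energy $h$. The commutant of $\mathrm{Diff}^+(S^1)$ consists of the bounded families of operators on the spaces $P_h$.

For $SU(2)$ at level 1, Segal [S] showed that the $P_h$ are inequivalent irreducible representations of $SU(2)$. The commutant is then generated by the constant loops, and the Virasoro net is their fixed point net [R]. This fails as soon as $c>1$: the dimension of $P_h$ grows exponentially in $\sqrt h$, whereas the irreducible representations of $G$ occurring at energy $h$ have polynomially bounded dimension. We ask which symmetry accounts for the multiplicities in (0.1).

Subfactor theory offers a candidate. Building on Wassermann's work [W], Xu [X] computed the Jones–Wassermann subfactors of disconnected intervals by passing from $LSU(n)$ to free fields through inclusions of finite index. Every such inclusion gives intertwiners for $\mathrm{Diff}^+(S^1)$. One may go down and up through finitely many inclusions and return to $\pi$. We call the resulting operator on $H_\pi$ a *chain*. Chains are the operator algebraic form of the finite topological defects, or non-invertible symmetries, of the physics literature.

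We prove that **if $G$ is simple of rank at least 6, then at every level and for every $\pi$ the chains span a weakly dense subalgebra of the commutant of $\mathrm{Diff}^+(S^1)$** (Theorem 3.4). This covers $SU(n)$ for $n\ge7$ and $E_6,E_7,E_8$. The theorem also applies to products of simple groups. In the vacuum representation we show further that one unital completely positive map of finite index has the Virasoro net as its fixed point net (Theorem 3.5).

The closest earlier work is the following.

- Bischoff [B] described a finite index subnet as the fixed points of finitely many completely positive maps.
- Bischoff, Del Vecchio and Giorgetti [BDG] showed that the Virasoro net is the fixed point net of all "quantum operations". They impose no condition on the index, so the expectation onto the Virasoro net is itself among their completely positive maps.
- Sequences of finite inclusions and their Galois theory are studied in [MR] and [GR].
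- The principle that every field outside the Virasoro algebra should be charged under some topological defect is discussed in [CLR], in connection with the free scalar.

Two tools used below are known: defects obtained from rational rotations and from $SU(2)$ symmetries of free bosons ([FGRS], [BBR]), and the study of kernels of screening operators through their classical limits [FF].

The proof has two steps. We first treat five or more free bosons, where chains can turn any primary vector into a pure exponential. We then apply this to the bosons of the maximal torus of $G$. On a vector of weight $\mu$, the bosons orthogonal to $\mu$ carry no charge, so the first step applies to them. We alternate these operations with constant loops, moving as much primary weight as possible into the orthogonal bosons. The main point is to show that, once no more can be moved, what remains is a lowest energy vector of $\pi$.

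In §1 we fix definitions and recall some facts on lattice nets. Free bosons are treated in §2. The two results on currents that handle arbitrary levels are in §3.2 and §3.3, and the theorems are in §3.4 and §3.5. In §4 we say what remains open.

We write $\mathcal U$ for the enveloping algebra of the Virasoro algebra. Algebraic statements about Hilbert spaces refer to finite energy vectors.

## §1. Preliminaries

### 1.1. Links and chains

A *net* is an irreducible, local, diffeomorphism covariant net $\mathcal A$ on $S^1$. Its vacuum is $\Omega$, and $\mathrm{Vir}\subset\mathcal A$ is the subnet generated by local diffeomorphisms. A subnet of finite index contains $\mathrm{Vir}$ ([BDG], §2). In all representations that we consider, the vectors of bounded energy form finite dimensional spaces.

Let $\sigma$ and $\pi$ be representations of nets $\mathcal B$ and $\mathcal A$. A *link* from $\sigma$ to $\pi$ is a bounded operator $t:H_\sigma\to H_\pi$ such that
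$$t\,\sigma_I(x)=\pi_I(\iota(x))\,t\qquad (x\in\mathcal B(I))$$
for all intervals $I$, where $\iota$ is a covariant, vacuum preserving isomorphism of $\mathcal B$ onto a finite index subnet of $\mathcal A$. A *chain* is a finite product of links and adjoints of links.

Chains intertwine the Virasoro operators. If $T$ is a chain, so is $1\otimes T$ after tensoring all nets and representations with a fixed net and representation. The linear span of the chains from $\pi$ to $\pi$ is a unital $*$-algebra, denoted by $\mathcal T(\pi)$.

A *vacuum chain* is a chain in which all representations are vacuum representations and all links are the isometries $x\Omega\mapsto\iota(x)\Omega$.

**Lemma 1.1.1.** *Let $T$ be a convex combination of vacuum chains from $\mathcal A$ to $\mathcal A$. Then $Tx\Omega=\phi_I(x)\Omega$ for $x\in\mathcal A(I)$, where $\phi_I=v^*\rho(\cdot)v$ for an isometry $v\in\mathcal A(I)$ and an endomorphism $\rho$ of $\mathcal A(I)$ of finite index.*

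*Proof.* The isometry of an inclusion implements $\iota$. Its adjoint implements the conditional expectation onto $\mathcal B(I)$. This expectation has the form $w^*\bar\iota(\cdot)w$, with $w\in\mathcal B(I)$ an isometry and $\bar\iota$ the conjugate of $\iota$ [L]. Maps of this form are closed under composition. They are closed under convex combination by taking direct sums of endomorphisms. ∎

We call such a family $\phi=(\phi_I)$ an *operation of finite index*.

### 1.2. Leading coefficients

For a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$ put $L_{-\nu}=L_{-\nu_1}L_{-\nu_2}\cdots$. Let $\Pi_b$ be the set of all partitions if $b>0$, and the set of partitions with no part equal to 1 if $b=0$. Suppose that $\xi\ne0$ is primary of weight $b$ in a unitary module with $c>1$. By the Kac determinant formula [KR], the vectors $L_{-\nu}\xi$, $\nu\in\Pi_b$, form a basis of $\mathcal U\xi$.

We order partitions lexicographically. In a nonzero sum $\sum_\nu y_\nu\otimes L_{-\nu}\xi$, the largest $\nu$ with $y_\nu\neq0$ is the *leading partition*, and that $y_\nu$ is the *leading coefficient*.

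Suppose that $L_n=L_n'\otimes1+1\otimes L_n''$ on a tensor product. Deleting parts makes a partition smaller, so
$$L_{-\nu}(y\otimes\xi)=y\otimes L''_{-\nu}\xi+\sum_{\kappa<\nu}y_\kappa\otimes L''_{-\kappa}\xi \tag{1.1}$$
for suitable vectors $y_\kappa$.

### 1.3. Lattice nets

Let $F$ be a finite dimensional vector space over $\mathbb Q$ with a positive definite rational inner product. Its currents satisfy $[a_m,a'_n]=m(a\cdot a')\delta_{m+n,0}$. Let $\Phi_p(F)$ be the Fock space generated by a vector $|p\rangle$ of momentum $p$, and put $\Phi(F)=\Phi_0(F)$. The usual Virasoro operators $L_n^F$ have central charge $\dim F$, and $|p\rangle$ has energy $p\cdot p/2$.

Let $P_b(F)$ be the space of primary vectors of weight $b$ in $\Phi(F)$. If $\dim F\ge2$, it is nonzero for every integer $b\ge0$, since it contains $a_{-1}^b\Omega$ for any complex null vector $a$. If $F'\subset F$, then $P_b(F')\subset P_b(F)$.

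An even lattice $M$ spanning $F$ gives a net $\mathcal A_M$ on $H_M=\bigoplus_{p\in M}\Phi_p(F)$. We use the following standard facts ([PS], [BMT], [DX]).

1. Every representation of $\mathcal A_M$ is a direct sum of the irreducible representations $\bigoplus_{p\in x+M}\Phi_p(F)$, where $x\in M^*/M$.
2. Sublattices give Möbius covariant subnets, of finite index when the ranks agree. Orthogonal sums give tensor products, and isometries give isomorphisms. On each Fock space these maps are the obvious ones, up to a phase.
3. If $\beta\cdot\beta=2$, then $\mathcal A_{\mathbb Z\beta}$ is the net of $LSU(2)$ at level 1.

Suppose that a net contains the net of a loop group or of a lattice. Then the constant loops act by automorphisms of the larger net, because a constant loop is the product of a loop supported near $I$ and a loop supported outside $I$. They therefore give links in every representation.

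**Lemma 1.3.1.** *Let $\mathcal B$ contain $\mathcal A_\Gamma$ as a Möbius covariant subnet, where $\Gamma$ spans $E$. Let $\pi$ be a representation of $\mathcal B$. For a subspace $F\subset E$ put*
$$Z^F=\{y\in H_\pi:\ a_ny=0\text{ for }a\in F,\ n\ge0\}.$$
*Then $\mathcal B$ has a finite index subnet $\mathcal B^F\otimes\mathcal A_{\Gamma\cap F}$ with $\mathcal B^F\supset\mathcal A_{\Gamma\cap F^\perp}$. The restriction of $\pi$ to it contains a tensor product representation on $Z^F\otimes H_{\Gamma\cap F}$. If $\pi$ is the vacuum representation, so is this one.*

*Proof.* Put $M=\Gamma\cap F$. By (1), the operators $\exp(2\pi ia_0)$, $a\in M^*$, form a finite group of automorphisms of $\mathcal B$. The vacuum space of its fixed point net $\mathcal C$ has the form $K\otimes H_M$. Locality and Haag duality for $\mathcal A_M$ give
$$1\otimes\mathcal A_M(I)\subset\mathcal C(I)\subset B(K)\,\bar\otimes\,\mathcal A_M(I).$$
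Since $\mathcal A_M(I)$ is a factor, every such intermediate algebra is a tensor product [GK]. This defines $\mathcal B^F$. It contains $\mathcal A_{\Gamma\cap F^\perp}$, which lies in $\mathcal C$ and commutes with $\mathcal A_M$. In $\pi$, the net $\mathcal B^F$ acts on the multiplicity space of $H_M$, and this space is $Z^F$. ∎

## §2. Free bosons

In this section $\dim F\ge5$, and all lattices are even and span $F$. We write $L_n$ for $L_n^F$.

A positive definite rational quadratic form in at least four variables represents every positive rational number ([Se], Chapter IV). By stereographic projection, the rational solutions are dense in the real sphere.

### 2.1. Screening operators

Let $p\in F$ with $p\cdot p\in2\mathbb Z$, and put
$$B(p)=\{\beta\in F:\ \beta\cdot\beta=2,\ \ \beta\cdot p\in\{0,1\}\}.$$
For $p\neq0$, the elements with $\beta\cdot p=1$ are the vectors $p/(p\cdot p)+\gamma$ with $\gamma\perp p$ and $\gamma\cdot\gamma=2-1/(p\cdot p)$. Since $\dim p^\perp\ge4$, the set $B(p)$ is dense in the set $B_{\mathbb R}(p)$ of real solutions.

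For $\beta\in B(p)$ the lattice $\mathbb Zp+\mathbb Z\beta$ is even. It extends to an even lattice $M$ spanning $F$, by adding suitable multiples of a basis of its orthogonal complement. The raising operator of the corresponding $SU(2)$ gives a map
$$Q_\beta:\Phi_p(F)\to\Phi_{p+\beta}(F).$$
It commutes with $L_n$, with the Virasoro operators $L_n^\beta$ of the line $\mathbb Q\beta$, and with the currents orthogonal to $\beta$. It kills $|p\rangle$, because $\Phi_{p+\beta}(F)$ has no vector of that energy.

**Proposition 2.1.1.** $\ \bigcap_{\beta\in B(p)}\ker Q_\beta=\mathcal U|p\rangle$.

*Proof.* The inclusion $\supset$ is clear.

Identify $\Phi_p(F)$ with the polynomials in vector variables $x_0,x_1,\dots$, so that $a_{-k-1}$ is multiplication by $a\cdot x_k$. The *symbol* of a vector is its homogeneous part of highest polynomial degree. On symbols, $L_{-k-2}$ acts as multiplication by $u_k/2$, where
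$$u_k=\sum_{i+j=k}x_i\cdot x_j.$$
If $p\ne0$, then $L_{-1}$ acts on symbols as multiplication by $p\cdot x_0$.

*The kernel of one operator.* Fix $\beta\in B(p)$ and put
$$m=\beta\cdot p,\qquad y_k=\beta\cdot x_k/\sqrt2,\qquad w_k=\sum_{i+j=k}y_iy_j.$$
Let $R_\beta$ be the algebra generated by the components of the $x_k$ orthogonal to $\beta$, together with
$$w_0,w_1,w_2,\dots\ \text{ if }m=0,\qquad\qquad y_0,w_1,w_2,\dots\ \text{ if }m=1.$$
These generators are algebraically independent, since for $k\geq1$ the polynomial $w_k-2y_0y_k$ involves only $y_1,\dots,y_{k-1}$. Up to a nonzero constant, each monomial in them is the symbol of a vector of $\ker Q_\beta$. Such a vector is obtained by applying the $L^\beta_{-k}$ and the orthogonal currents to $|p\rangle$.

Counted by energy above $|p\rangle$, these vectors have generating function
$$(1-t^{m+1})\prod_{k\ge1}(1-t^k)^{-\dim F}.$$
This is also the generating function of $\ker Q_\beta$. Indeed, $Q_\beta$ is onto by the representation theory of $SU(2)$, and the energy of $|p+\beta\rangle$ exceeds that of $|p\rangle$ by $m+1$.

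So these vectors form a basis of $\ker Q_\beta$ with linearly independent symbols. In particular the kernel does not depend on $M$, and the symbol of each of its elements lies in $R_\beta$.

*The intersection.* Let $R=\bigcap_\beta R_\beta$, and let $R_N\subset R$ consist of the polynomials in $x_0,\dots,x_N$. Note that $u_N\in R_N$.

Let $N\ge1$ and $f\in R_N$. Written in the generators of $R_\beta$, the polynomial $f$ involves no $w_k$ with $k>N$. If $\nabla$ denotes the gradient in $x_N$, then
$$\beta\cdot\nabla f=2(\beta\cdot x_0)\,\partial f/\partial w_N. \tag{2.1}$$
So $\beta\cdot\nabla f$ vanishes wherever $\beta\cdot x_0=0$. By density this holds for all $\beta\in B_{\mathbb R}(p)$.

For $x_0$ in a nonempty open set of real vectors, $B_{\mathbb R}(p)\cap x_0^\perp$ spans $x_0^\perp$. This is clear if $p=0$. If $p\neq0$, the elements with $\beta\cdot p=0$ span $\{p,x_0\}^\perp$. An element with $\beta\cdot p=1$ exists whenever the projection of $p$ to $x_0^\perp$ has squared length greater than $1/2$, which holds for $x_0$ nearly orthogonal to $p$.

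It follows that $x_0\wedge\nabla f=0$ identically. Hence $\nabla f=2(Df)\,x_0$ for a polynomial $Df$. By (2.1), $Df=\partial f/\partial w_N\in R_\beta$ for every $\beta$.

Thus $D$ is a locally nilpotent derivation of $R_N$, with $Du_N=1$ and kernel $R_{N-1}$. If $D^{s+1}f=0$, then $f-u_N^s\,D^sf/s!$ is killed by $D^s$. Therefore $R_N=R_{N-1}[u_N]$.

An element of $R_0$ is invariant under the reflections in all $\beta\in B(p)\cap p^\perp$, hence under the orthogonal group of $p^\perp$. It is therefore a polynomial in $p\cdot x_0$ and $u_0$. We conclude that
$$R\subset\mathbb C[p\cdot x_0,u_0,u_1,\dots].$$
So every vector in the joint kernel has the same symbol as some vector of $\mathcal U|p\rangle$. Subtract that vector and use induction on the degree. ∎

### 2.2. The lattice case

Let $P_b(H_M)$ denote the primary vectors of weight $b$ in $H_M$.

**Proposition 2.2.1.** *Given $M$, $M'$ and $h$, every family of linear maps $P_b(H_M)\to P_b(H_{M'})$, $b\le h$, is the restriction of a linear combination of vacuum chains.*

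*Proof.* In this proof, "operator" means a linear combination of vacuum chains. Vectors of energy at most $h$ form a finite dimensional space. On that space the projection onto a given momentum and the maps $Q_\beta$ are linear combinations of constant loops, so they are restrictions of operators.

Let $0\ne v\in P_b(H_M)$. Consider all nonzero images $w$ of $v$ under operators, in all spaces $H_{M_1}$, which have a definite momentum $p$. Then $p\cdot p$ is an even integer at most $2b$. Choose $w$ with $p\cdot p$ maximal.

For $\beta\in B(p)$ choose a lattice $M_2$ containing $p$ and $\beta$. The chain
$$H_{M_1}\to H_{M_1\cap M_2}\to H_{M_2}$$
preserves $w$ up to a phase. Since $p+\beta$ is longer than $p$, maximality gives $Q_\beta w=0$. By Proposition 2.1.1, $w\in\mathcal U|p\rangle$. As $w$ is primary, it is a multiple of $|p\rangle$, and $p\cdot p=2b$.

Now let $p\in M_1$ and $p'\in M_2$ have the same length. Let $r$ be the reflection in $p-p'$, or the identity if $p=p'$. The chain
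$$H_{M_1}\to H_{rM_1}\to H_{rM_1\cap M_2}\to H_{M_2}$$
sends $|p\rangle$ to a nonzero multiple of $|p'\rangle$. Taking adjoints, we find that for any nonzero $v\in P_b(H_M)$ and $v'\in P_b(H_{M'})$ there is an operator $T$ with $\langle Tv,v'\rangle\ne0$.

In particular, each $P_b(H_M)$ is irreducible under the $*$-algebra of operators on $H_M$. To see that these modules are inequivalent, suppose that $Tv=|p\rangle$, and let $\Pi$ be the projection onto momentum $p$. Then $T^*\Pi T$ is nonzero on $P_b(H_M)$ and vanishes at all lower energies.

By the double commutant theorem in finite dimensions, the proposition holds for $M'=M$. For general $M'$, take an operator that is nonzero from $P_b(H_M)$ to $P_b(H_{M'})$, compose it on both sides, and sum over $b$. ∎

**Corollary 2.2.2.** *In Lemma 1.3.1, suppose that $\dim F\ge5$. Let $A:H_M\to H_{M'}$ commute with the $L_n^F$. Then, below any given energy,*
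$$1\otimes A:\ Z^F\otimes H_M\to Z^F\otimes H_{M'}$$
*agrees with a linear combination of chains. If $\pi$ is the vacuum representation, vacuum chains suffice.* ∎

## §3. The commutant of Diff(S¹)

### 3.1. Transverse weights

Let $G$ be a simply connected compact Lie group of rank at least 6, with a positive level on each simple factor. Let $\pi$ be an irreducible positive energy representation of $LG$. We assume:

$$\text{if } SU(2) \text{ is a factor of } G,\text{ then its center acts trivially on } H_\pi. \tag{$*$}$$

This is no restriction when $G$ is simple or when $\pi$ is the vacuum representation.

We regard $\pi$ as a representation of the loop group net $\mathcal A$ ([GF], [W]). The loops in a maximal torus generate a subnet $\mathcal A_\Gamma$. Here $\Gamma$ is the coroot lattice, with the inner product defined by the levels. Put $E=\Gamma\otimes\mathbb Q$. We identify weights, and in particular roots, with vectors of $E$.

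Let $\mathfrak g$ be the complexified Lie algebra, with root vectors $X^\alpha$ and currents $X_n$. Let $W$ be the space of finite energy vectors and $W_\mu$ its weight spaces. Let $V_\lambda\subset W$ be the space of lowest energy $h_\lambda$. It is an irreducible $G$-module with highest weight $\lambda$, and it is the joint kernel of the $X_n$ with $n>0$.

Put
$$Z_\mu=\{y\in W_\mu:\ a_ny=0\text{ for }a\in\mu^\perp,\ n>0\},\qquad Z=\bigoplus_\mu Z_\mu,$$
where $0^\perp=E$. Then $W_\mu=Z_\mu\otimes\Phi(\mu^\perp)$. The operator $L_n$ is the sum of a Virasoro operator on $Z_\mu$ and of $L_n^{\mu^\perp}$. We have
$$W_\mu=\bigoplus_{b\ge0}W_{\mu,b},\qquad W_{\mu,b}=Z_\mu\otimes\mathcal U P_b(\mu^\perp).$$
We call $b$ the *transverse weight*. Each $W_{\mu,b}$ is invariant under the $L_n$, and its energies are at least $h_\lambda+b$.

Write $\mathcal T=\mathcal T(\pi)$. Since $\dim\mu^\perp\ge5$, Lemma 1.3.1, Corollary 2.2.2 and the constant loops of the torus give the following.

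**Lemma 3.1.1.** *Fix $\mu$, $b$ and a linear map $A$ of $P_b(\mu^\perp)$. Consider the operator which acts through $A$ on $W_{\mu,b}$ and is zero on all other summands. Below any given energy, it agrees with an element of $\mathcal T$.* ∎

### 3.2. A lemma on currents

**Lemma 3.2.1.** *Let $N\subset Z$ be a $G$-submodule of an eigenspace of $L_0$. Then $N\subset L_{-1}^rV_\lambda$ for some $r\ge0$.*

*Proof.* We may assume that $N=u(Y)$, where $u\neq0$ is a $G$-map and $Y$ is irreducible with highest weight $\gamma$ and highest weight vector $y$.

If $\gamma=0$, then $N$ is killed by the positive modes of the torus. By conjugation it is killed by all positive modes, so $N\subset V_\lambda$. Assume from now on that $\gamma\ne0$.

Any $G$-map $\psi:\mathfrak g\otimes Y\to W$ satisfies
$$\psi(X,X'y')=X'_0\,\psi(X,y')-\psi([X',X],y'). \tag{3.1}$$
It is therefore determined by its values on $\mathfrak g\otimes y$.

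**Step 1.** *For each $n>0$ there is a $G$-map $u_n:Y\to W$ with $X_nu(y')=u_n(Xy')$.*

Put $v=u(y)$. Since $v\in Z$, there is a vector $x$ with $a_nv=(\gamma\cdot a)x$ for all $a\in E$. It suffices to prove
$$X^\alpha_nv=X^\alpha_0x\ \text{ for all roots }\alpha,\qquad X_0^\alpha x=0\ \text{ for }\alpha>0, \tag{3.2}$$
for then we can define $u_n$ by $u_n(y)=x$.

(a) Suppose that $\alpha$ is not parallel to $\gamma$. We have
$$a_nX_0^\alpha v=(\gamma\cdot a)X_0^\alpha x+(\alpha\cdot a)X^\alpha_nv.$$
The left side vanishes for $a\perp\gamma+\alpha$, because $X_0^\alpha v\in Z$. If $\alpha>0$, it vanishes for all $a$. This proves (3.2) for $\alpha$.

(b) Suppose that $\gamma=j\alpha$, with $\alpha>0$ and $j$ an integer. Under the $\mathfrak{sl}_2$ of $\alpha$, the vector $y$ generates a module $Y_j$ of spin $j$. Its middle vector $y^0$ has weight zero for $G$. So the map
$$\mathfrak{sl}_2\otimes Y_j\to W,\qquad X\otimes y'\mapsto X_nu(y'),$$
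kills $\alpha^\vee\otimes y^0$.

This vector has nonzero components of spins $j+1$ and $j-1$. One sees this by realizing the modules as spherical harmonics and using the Legendre recursion $(2j+1)tP_j=(j+1)P_{j+1}+jP_{j-1}$. Hence the map factors through the spin $j$ summand. That is, it has the form $X\otimes y'\mapsto u'(Xy')$ for an $\mathfrak{sl}_2$-map $u'$. Taking $X=\alpha^\vee$ gives $u'(y)=x$, and (3.2) follows for $\pm\alpha$.

(c) Suppose that $\gamma=j\alpha$, with $\alpha>0$ and $j\notin\mathbb Z$. By $(*)$, the root $\alpha$ lies in a simple factor of rank at least 2. It is dominant, so it is not a simple root. By (a), all simple root vectors kill $x$, so $u_n$ is defined. Put
$$\psi(X,y')=X_nu(y')-u_n(Xy').$$
By (a), $\psi(X,y)=0$ for $X$ in the Cartan subalgebra and for all root vectors other than $X^{\pm\alpha}$.

Choose a simple root $\delta$ with $\alpha\cdot\delta>0$. Then $X^\alpha$ is a multiple of $[X^\delta,X^{\alpha-\delta}]$, so (3.1) gives $\psi(X^\alpha,y)=0$. Put $z=\psi(X^{-\alpha},y)$. Further applications of (3.1) give
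$$X^\delta_0z=0,\qquad \psi(X^{-\delta},X^{-\alpha}y)=0,\qquad \psi(a,X^{-\alpha}y)=-(\alpha\cdot a)z,$$
and then
$$\psi(a,X^{-\delta}X^{-\alpha}y)=-(\alpha\cdot a)\,X_0^{-\delta}z.$$
The left side vanishes for $a\perp\gamma-\alpha-\delta$, and some such $a$ has $\alpha\cdot a\ne0$. Hence $z$ is killed by both $X_0^{\pm\delta}$. Its weight $(j-1)\alpha$ is not orthogonal to $\delta$, so $z=0$. This completes Step 1.

**Step 2.** Put $u_0=u$, and for $l\ge1$, $n\ge0$ define
$$\psi_{l,n}(X,y')=X_lu_n(y')-u_{l+n}(Xy').$$
*We claim that all $\psi_{l,n}$ vanish.*

By Step 1, $\psi_{l,0}=0$. For $l,n\ge1$, apply the relation $[X_l,X'_n]=[X,X']_{l+n}$ to $u(y')$. This gives $\psi_{l,n}(X,X'y')=\psi_{n,l}(X',Xy')$. Thus $\psi=\psi_{l,n}\pm\psi_{n,l}$ satisfies
$$\psi(X,X'y')=\pm\psi(X',Xy'). \tag{3.3}$$
Let $\alpha>0$, and use (3.3) with $y'=y$, together with (3.1).

- The pair $(X,X')=(X^\alpha,a)$ gives $\psi(X^\alpha,y)=0$.
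- The pair $(X^\alpha,X^{-\alpha})$ then gives $\psi(\alpha^\vee,y)=0$. So $\psi(a,y)=0$ for all $a\in E$.
- The pair $(X^{-\alpha},a)$ then gives $((\gamma\pm\alpha)\cdot a)\,\psi(X^{-\alpha},y)=0$.

So $\psi=0$, unless the sign is minus and $\gamma$ is a root. In that case $\psi(\mathfrak g\otimes y)$ is spanned by one vector of weight zero. This span is stable under the positive root vectors, so they kill the vector, and it is $G$-invariant.

Consequently the $\psi_{l,n}$ vanish unless $Y$ is isomorphic to a simple ideal of $\mathfrak g$. In the remaining case
$$\psi_{l,n}(X,y')=(X,y')\,z_{l,n},$$
where $(\ ,\ )$ is the Killing form and the $z_{l,n}$ are $G$-invariant vectors.

Apply $[X_l,X'_m]=[X,X']_{l+m}$ to $u_n(y')$ and project onto the $G$-invariant vectors. The vectors $u_k(\cdot)$ and $X_lz_{m,n}$ project to zero, and we obtain
$$z_{l,m+n}+z_{m,l+n}=z_{l+m,n}\qquad(l,m\ge1,\ n\ge0).$$
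Thus $z_{l,s-l}=l\,z_{1,s-1}$ for $1\le l\le s$. Since $z_{s,0}=0$, all $z_{l,n}$ vanish. This proves the claim.

**Step 3.** Let $r$ be maximal with $u_r\ne0$. By Step 2, $u_r(Y)\subset V_\lambda$. We show by induction on $s\le r$ that
$$u_{r-s}=L_{-1}^su_r/s!.$$
By Step 2, the relation $[X_l,L_{-1}]=lX_{l-1}$ and the induction hypothesis, the difference of the two sides is killed by all positive modes. For $s>0$ it has energy greater than $h_\lambda$, so it is zero. The case $s=r$ proves the lemma. ∎

### 3.3. Maximal transverse weight

**Proposition 3.3.1.** *Let $\mathcal S$ be a $\mathcal T$-invariant subspace of an eigenspace of $L_0$, all of whose transverse weights are at most $b$. Then for every $\mu$,*
$$\mathcal S\cap W_{\mu,b}\subset\mathcal U\big((V_\lambda\cap W_\mu)\otimes P_b(\mu^\perp)\big).$$
*If $b=0$, it is enough that $\mathcal S$ be $G$-invariant.*

*Proof.* The space $\mathcal UP_{h_\lambda+b}$ is $\mathcal T$-invariant and has transverse weights at most $b$. We enlarge $\mathcal S$ so that it contains the part of this space of the same energy as $\mathcal S$.

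By Lemma 3.1.1, $\mathcal S\cap W_{\mu,b}$ is spanned by its elements of the form
$$w(\xi)=\sum_{\nu\in\Pi_b}y_\nu\otimes L^{\mu^\perp}_{-\nu}\xi,\qquad y_\nu\in Z_\mu,\quad 0\neq\xi\in P_b(\mu^\perp). \tag{3.4}$$
Moreover, if $w(\xi)\in\mathcal S$ for one nonzero $\xi$, then this holds for all $\xi$. We call such a family $(y_\nu)$ *admissible*. For $b=0$ these statements are trivial, since $P_0(\mu^\perp)=\mathbb C\Omega$.

For a partition $\kappa$, let $N_{\kappa,\mu}\subset Z_\mu$ be the space of coefficients $y_\kappa$ of those admissible families of weight $\mu$ which have $y_\nu=0$ for all $\nu>\kappa$. Put $N_\kappa=\bigoplus_\mu N_{\kappa,\mu}$. This space lies in an eigenspace of $L_0$.

**Step 1.** *$N_\kappa$ is a $G$-submodule.*

Take such a family of weight $\mu$, and a root $\alpha$. Put $F'=\{\mu,\alpha\}^\perp$, which has dimension at least 4, and choose $0\neq\xi\in P_b(F')$. Then $w(\xi)\in Z^{F'}\otimes\mathcal U\xi$. By (1.1), its expansion in the vectors $L^{F'}_{-\nu}\xi$ has no term above $\kappa$, and its coefficient at $\kappa$ is $y_\kappa$.

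The operator $X^\alpha_0$ commutes with the currents of $F'$, so it acts only on the factor $Z^{F'}$. Put $F_1=(\mu+\alpha)^\perp$. Then $X_0^\alpha w(\xi)$ lies in $\mathcal S$, and also in
$$Z_{\mu+\alpha}\otimes\Phi(F_1\ominus F')\otimes\mathcal U\xi .$$
The product of the last two factors is a module for the $L^{F_1}_n$. Its only vectors of energy at most $b$ are the multiples of $\Omega\otimes\xi$. Since the transverse weights in $\mathcal S$ are at most $b$, it follows that
$$X^\alpha_0w(\xi)=\sum_\nu y'_\nu\otimes L^{F_1}_{-\nu}\xi$$
for an admissible family $(y'_\nu)$. Comparing the expansions in $F'$ by (1.1), we find $y'_\nu=0$ for $\nu>\kappa$ and $y'_\kappa=X_0^\alpha y_\kappa$. This proves Step 1.

**Step 2.** *If $b>0$, then $N_\kappa\subset V_\lambda$.*

Let $(y_\nu)$ be admissible of weight $\mu\ne0$, with leading partition $\kappa$. We show that $y_\kappa$ is also killed by the positive modes of the current in the direction $\mu$.

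Put $F=\mu^\perp$. Choose $p\in F$ with $p\cdot p=2b$, and an even lattice $M$ which spans $F$ and contains $p$. By Corollary 2.2.2, a combination of chains sends $w(\xi)$ to
$$w_p=\sum_\nu y_\nu\otimes L^F_{-\nu}|p\rangle\ \in\ Z^F\otimes H_M .$$
This vector has momentum $q=\mu+p$.

The net $\mathcal A^F\otimes\mathcal A_M$ contains the lattice net of $(\Gamma\cap F^\perp)\oplus M$. So Lemma 1.3.1 and Corollary 2.2.2 apply to it, with the subspace $q^\perp$. In its representation on $Z^F\otimes H_M$ we have $w_p\in Z^{q^\perp}\otimes\Phi(q^\perp)$. We claim that
$$w_p\in Z^{q^\perp}\otimes\mathcal U\Omega. \tag{3.5}$$

Put $F''=\{\mu,p\}^\perp$, which has dimension at least 4. Suppose that (3.5) fails. Then for some $b'>0$ and $\eta\in P_{b'}(F'')$, a combination of chains sends $w_p$ to a nonzero vector
$$\sum_\nu z_\nu\otimes L^{q^\perp}_{-\nu}\eta$$
of momentum $q$. This vector lies in $Z_\mu\otimes\Phi_p(\mathbb Qp)\otimes\mathcal U\eta$. That space is invariant under the $L_n^F$, and $L_0^F\ge b+b'$ on it. A third use of Corollary 2.2.2, now for $F$, returns the vector to a nonzero element of $W_{\mu,b''}$ with $b''>b$. This element lies in $\mathcal Tw(\xi)\subset\mathcal S$, a contradiction. So (3.5) holds.

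Write a partition as $(\nu,s)$, where $\nu\in\Pi_0$ and $s$ is the number of parts equal to 1. Let $\kappa=(\nu^*,r)$. Expand $w_p$ in the vectors $L^{F''}_{-\nu}\Omega$. By (1.1), the leading partition is $\nu^*$ and the leading coefficient is
$$z=\sum_{s\le r}y_{(\nu^*,s)}\otimes L_{-1}^s|p\rangle\ \in\ Z_\mu\otimes\Phi_p(\mathbb Qp).$$
On the other hand, (3.5) and (1.1) show that this leading coefficient lies in $Z^{q^\perp}$. The vector $\mu/(\mu\cdot\mu)-p/(p\cdot p)$ is orthogonal to $q$. Hence
$$\Big(\frac{\mu_n}{\mu\cdot\mu}-\frac{p_n}{p\cdot p}\Big)z=0\qquad(n>0).$$
Take the component of energy $b+r$ in the second factor. The term with $p_n$ does not contribute, and $L_{-1}^r|p\rangle\neq0$. So $\mu_ny_\kappa=0$.

Thus $N_{\kappa,\mu}$ is killed by all positive modes of the torus. For $\mu=0$ this holds by the definition of $Z_0$. By Step 1, $N_\kappa$ is killed by all positive modes of $\mathfrak g$, and so lies in $V_\lambda$.

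**Step 3.** Let $w(\xi)\in\mathcal S$ be as in (3.4), with leading partition $\kappa$. If $b>0$, then $y_\kappa\in V_\lambda$ by Step 2. If $b=0$, then $\xi$ is a multiple of $\Omega$, and $y_\kappa\in L_{-1}^rV_\lambda$ for some $r$ by Step 1 and Lemma 3.2.1. In both cases
$$L_{-\kappa}(y_\kappa\otimes\xi)\in\mathcal U\big((V_\lambda\cap W_\mu)\otimes\xi\big).$$
This vector lies in the enlarged space $\mathcal S$. By (1.1), subtracting it from $w(\xi)$ leaves either zero or a vector of the form (3.4) with a smaller leading partition. Only finitely many partitions occur at a given energy, so induction finishes the proof. ∎

### 3.4. The main theorem

**Theorem 3.4.** *Let $G$ be a simply connected compact Lie group of rank at least 6. Let $\pi$ be an irreducible positive energy representation of $LG$, at any positive levels, satisfying $(*)$. Then:*

*(1) The nonzero spaces $P_h$ are irreducible and mutually inequivalent $\mathcal T(\pi)$-modules.*

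*(2) Below any given energy, every operator commuting with $\mathrm{Diff}^+(S^1)$ agrees with a finite linear combination of chains. Moreover*
$$\mathcal T(\pi)''=\pi(\mathrm{Diff}^+(S^1))' .$$

*(3) If $\pi$ is the vacuum representation, the same statements hold for the span of the vacuum chains, that is, of the operators implementing operations of finite index.*

*Proof.* Let $\mathcal S\subset P_h$ be a nonzero invariant subspace, and let $b$ be its largest transverse weight. By Lemma 3.1.1, $\mathcal S\cap W_{\mu,b}\ne0$ for some $\mu$.

The vectors of $(V_\lambda\cap W_\mu)\otimes P_b(\mu^\perp)$ are primary, and their proper descendants are orthogonal to all primary vectors. So Proposition 3.3.1 gives $h=h_\lambda+b$. Together with Lemma 3.1.1, it also gives
$$y\otimes P_b(\mu^\perp)\subset\mathcal S\qquad\text{for some }\ 0\neq y\in V_\lambda\cap W_\mu.$$

Suppose that $X_0^\alpha y\ne0$ for a positive root $\alpha$. Choose $0\neq\xi\in P_b(\{\mu,\alpha\}^\perp)$. Then
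$$X^\alpha_0(y\otimes\xi)=X_0^\alpha y\otimes\xi\in\mathcal S.$$
By Lemma 3.1.1, $X^\alpha_0y\otimes P_b((\mu+\alpha)^\perp)\subset\mathcal S$. After finitely many such steps we reach
$$y_\lambda\otimes P_b(\lambda^\perp)\subset\mathcal S,$$
where $y_\lambda$ is the highest weight vector of $V_\lambda$.

This nonzero subspace depends only on $h$. It cannot lie in both $\mathcal S$ and the orthogonal complement of $\mathcal S$ in $P_h$, which is also invariant. Hence $\mathcal S=P_h$.

By Lemma 3.1.1, the projection onto $W_{\lambda,b}$ agrees up to energy $h$ with an element of $\mathcal T$. This element is nonzero on $P_h$ and zero at all lower energies. This proves (1).

Statement (2) follows from (1), the decomposition (0.1) and the double commutant theorem. For (3), observe that when $\pi$ is the vacuum representation, every chain used in §3 is a vacuum chain. ∎

### 3.5. The Virasoro net as a fixed point net

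**Theorem 3.5.** *Let $\mathcal A$ be the net of $LG$ at any positive levels, where $G$ is simply connected and compact of rank at least 6. Let $\mathcal B$ be $\mathcal A$, or any net joined to $\mathcal A$ by finitely many inclusions of finite index. Then there is an operation $\phi$ of finite index on $\mathcal B$ such that, for every interval $I$,*
$$\mathrm{Vir}(I)=\{x\in\mathcal B(I):\ \phi_I(x)=x\}.$$
*Moreover, $\phi_I^n$ converges pointwise strongly to the vacuum preserving expectation onto $\mathrm{Vir}(I)$.*

*Proof.* We first find finitely many vacuum chains $T_j$ of $\mathcal A$ whose common fixed space is the closure of $\mathcal U\Omega$. We take chains of three kinds.

1. Finitely many constant loops generating a dense subgroup of $G$.
2. Finitely many rational rotations $r$ generating a dense subgroup of $SO(E\otimes\mathbb R)$. For example, take a rational rotation of infinite order in each coordinate plane of an orthogonal basis. They act through Lemma 1.3.1, with $F=E$, and the chain
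$$H_\Gamma\to H_{\Gamma\cap r^{-1}\Gamma}\to H_{r\Gamma\cap\Gamma}\to H_\Gamma.$$
3. For one $\beta\in E$ with $\beta\cdot\beta=2$ and one even lattice $M\ni\beta$ spanning $E$, finitely many elements generating a dense subgroup of the corresponding $SU(2)$. They act on $H_M$, are compressed to $H_{\Gamma\cap M}$, and again act on $\mathcal A$ through Lemma 1.3.1.

Let $w$ be a common fixed vector, which we may take to have definite energy. It is $G$-invariant, so it lies in $Z^E\otimes\Phi(E)$. A vector fixed by the compression of a unitary is fixed by that unitary. So $w$ is rotation invariant and is killed by $Q_\beta$.

By the description of $\ker Q_\beta$ in §2.1, rotations carry this kernel to the kernels of all $Q_{\beta'}$, $\beta'\in B(0)$. By Proposition 2.1.1, $w$ has transverse weight 0. The case $b=0$ of Proposition 3.3.1, applied to $\mathbb Cw$, now gives $w\in\mathcal U\Omega$. Conversely, every vacuum chain fixes $\mathcal U\Omega$.

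Let $T$ be the average of the operators $(1+T_j)^*(1+T_j)/4$. It is a positive contraction and a convex combination of vacuum chains. Its fixed space is the common fixed space of the $T_j$.

Let $D$ be a vacuum chain from $\mathcal B$ to $\mathcal A$. It is a contraction, and it identifies the two Virasoro vacuum modules. If $D^*TDw=w$, then $TDw=Dw$ and $w=D^*Dw$. So the fixed space of the positive contraction $D^*TD$ is again the closure of $\mathcal U\Omega$. The powers of $D^*TD$ converge strongly to the projection onto this space, which is the Jones projection of $\mathrm{Vir}(I)\subset\mathcal B(I)$.

Let $\phi$ be the operation attached to $D^*TD$ by Lemma 1.1.1. Both assertions follow, since $\Omega$ is separating for $\mathcal B(I)$. ∎

## §4. Conclusions

For simple groups of rank at least 6, all Virasoro multiplicities in the positive energy representations of $LG$ are accounted for by inclusions of finite index. Theorem 3.4 is the analogue, at all levels, of Segal's duality between $SU(2)$ and $\mathrm{Diff}^+(S^1)$, with chains in place of constant loops.

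In boundary conformal field theory, the spaces $\mathrm{End}(P_h)$ label the Virasoro Ishibashi states of the sector $\pi$. Theorem 3.4 is the chiral counterpart of the statement that boundary conditions of finite entropy detect all of these states, as happens for $SU(2)$ at level 1 [GRW]. We have not constructed the boundary states here, and we do not claim that every topological defect arises from a chain.

The bound on the rank comes from the arithmetic of quadratic forms in §2. A group of smaller rank can be treated as a factor of a larger product, but we do not know whether Theorem 3.4 holds for it alone, nor whether $(*)$ can be removed. It would also be interesting to decide which completely rational nets without currents satisfy the conclusion of Theorem 3.5.
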